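\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bpartial}{\bar{\partial}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bfC}{\mathbb{C}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Calabi-Yau theorem for astheno-K\"ahler metrics]
{A Calabi-Yau theorem for astheno-K\"ahler metrics and roots of real $(p,p)$ forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Hermitian metric $\omega$ on a compact complex $n$-fold is $p$-pluriclosed if $\partial\bpartial\omega^p=0$. For $p=1$ and $p=n-1$ the volume form of such a metric can be prescribed, up to a constant factor, by solving a scalar equation. In the degrees between, the condition is a nonlinear system, and the known equations for $(p,p)$ forms do not produce metrics.
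We prove the Calabi-Yau theorem for astheno-K\"ahler metrics, the case $p=n-2$. On every compact astheno-K\"ahler manifold, each representative of the first Bott-Chern class is the Chern-Ricci form of a smooth astheno-K\"ahler metric, and the Aeppli class of $\omega^{n-2}$ can be kept fixed. For every other $p$ we prescribe the volume form of a H\"older continuous $p$-pluriclosed metric. Both results follow from a theorem on $p$-th roots of real $(p,p)$ forms modulo Aeppli exact forms, which holds in the smooth category exactly when $p\in\{1,n-2,n-1\}$.

{\em Mathematical Subject Classification (MSC2020):}
32Q25, 35J60, 53C55, 58J05.
\end{abstract}

\maketitle

\section{Introduction}
\label{I}

Yau's solution~\cite{Yau78} of the Calabi conjecture shows that the volume form of a K\"ahler metric, or equivalently its Ricci form, can be chosen freely within a K\"ahler class. A basic question of non-K\"ahler geometry is which weaker conditions on a metric leave the same freedom.

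Let $M$ be a compact connected complex manifold of dimension $n\geq 2$ and let $1\leq p\leq n-1$. As in George-Guan~\cite{GG}, a Hermitian metric $\omega$ is called {\em $p$-pluriclosed} if $\partial\bpartial\omega^p=0$. For smooth real $(p,p)$ forms we write $\Omega\sim\Omega'$ if
\[ \Omega-\Omega'=\cD\gamma:=\partial\gamma+\ol{\partial\gamma} \]
for a smooth $(p-1,p)$ form $\gamma$. The equivalence classes of $\partial\bpartial$-closed forms make up the Aeppli group $H^{p,p}_A(M,\bfR)$. Given a $p$-pluriclosed metric $\omega_0$ and $\psi\in C^\infty(M)$, the Calabi problem in degree $p$ asks for a Hermitian metric $\omega$ and a constant $b$ with
\begin{equation}
\label{I1}
 \omega^n=e^{\psi+b}\omega_0^n, \qquad \omega^p\sim\omega_0^p.
\end{equation}
A solution is again $p$-pluriclosed, and its Chern-Ricci form $\Ric(\omega)=-\ii\partial\bpartial\log\omega^n$ equals $\Ric(\omega_0)-\ii\partial\bpartial\psi$.

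The two extreme degrees are understood. For $p=1$ one takes $\omega=\omega_0+\ii\partial\bpartial u$ and solves the complex Monge-Amp\`ere equation. This was done by Tosatti-Weinkove~\cite{TW10}, after work of Cherrier~\cite{Cherrier} and Guan-Li~\cite{GL}. For $p=n-1$ the problem is Gauduchon's conjecture~\cite{Gauduchon}. It was settled by Sz\'ekelyhidi-Tosatti-Weinkove~\cite{STW}, with an equation that grew out of \cite{FWW, Popovici, TW17, TW19}. In both degrees a positive $(p,p)$ form is the $p$-th power of a unique metric~\cite{Michelsohn}, so the second condition in \eqref{I1} is linear in the right unknown.

This is no longer so when $2\leq p\leq n-2$. The $p$-th powers then form a submanifold of dimension $n^2$ in a space of dimension $\binom{n}{p}^2$. George and Guan~\cite{GG} introduced fully nonlinear equations for $(p,p)$ forms which preserve Aeppli classes, and solved them under a rank condition. George~\cite{George} solved the equation of Monge-Amp\`ere type for $(p,p)$ forms on K\"ahler manifolds. The solutions of these equations are forms, and in general they are not powers of metrics. As far as we know, \eqref{I1} has been solved in these degrees only in special situations. The main one is $\partial\bpartial\omega_0=\partial\bpartial\omega_0^2=0$, a condition of \cite{GL} which is preserved by adding $\ii\partial\bpartial u$ and so reduces the problem to $p=1$.

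The most studied intermediate degree is $p=n-2$. These are the {\em astheno-K\"ahler} metrics, introduced by Jost and Yau~\cite{JY} to extend Siu's rigidity theorem beyond K\"ahler manifolds. They exist on Calabi-Eckmann manifolds, on many nilmanifolds and torus bundles, and on $SU(3)$ and $G_2$; see \cite{Matsuo, FT, FGV, LU}, and \cite{CR} for obstructions. In \cite{TW19, STW} they serve as background metrics for constructing Gauduchon or balanced metrics with given volume form. The metrics obtained there need not be astheno-K\"ahler.

Our first result solves \eqref{I1} in this degree with no further hypothesis.

\begin{theorem}
\label{thm-A}
Let $(M^n,\omega_0)$ be a compact astheno-K\"ahler manifold, $n\geq 3$. For every smooth volume form $\mu$ with $0<\mu<\omega_0^n$ there is a smooth astheno-K\"ahler metric $\omega$ such that
\[ \omega^n=\mu, \qquad [\omega^{n-2}]=[\omega_0^{n-2}]\in H_A^{n-2,n-2}(M,\bfR). \]
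In particular, for $p=n-2$ problem~\eqref{I1} has a smooth solution for every $\psi\in C^\infty(M)$ and every $b<-\max_M\psi$.
\end{theorem}

\begin{corollary}
\label{cor-Ric}
On a compact astheno-K\"ahler manifold of dimension $n\geq 3$, every closed real $(1,1)$ form representing the first Bott-Chern class $c_1^{BC}(M)=[\Ric(\omega_0)]$ is the Chern-Ricci form of an astheno-K\"ahler metric. If $c_1^{BC}(M)=0$, there is a Chern-Ricci flat astheno-K\"ahler metric.
\end{corollary}

\begin{remark}
Theorem~\ref{thm-A} can be applied to any metric in the class, so it determines the admissible constants up to one endpoint. Put
\[ b^*=\sup\Big\{\min_M\Big(\log\frac{\omega^n}{\omega_0^n}-\psi\Big):\ \omega>0,\ \omega^{n-2}\sim\omega_0^{n-2}\Big\}\in\bfR\cup\{+\infty\}. \]
Then \eqref{I1} with $p=n-2$ is solvable for $b<b^*$, and is not solvable for $b>b^*$.
\end{remark}

Theorem~\ref{thm-A} is the case $p=n-2$, $\Omega=\omega_0^{n-2}$ of our main theorem, which concerns the system
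\begin{equation}
\label{I2}
 \omega^n=\mu, \qquad \omega^p=\Omega+\cD\gamma
\end{equation}
for a Hermitian metric $\omega$ and a $(p-1,p)$ form $\gamma$. No closedness is assumed. In the language of \cite{GG}, the hypothesis on $\Omega$ says that its eigenvalues with respect to $\omega_0$ are close to $1$.

\begin{theorem}
\label{thm-main}
Let $(M^n,\omega_0)$ be a compact Hermitian manifold, $1\leq p\leq n-1$, and let $\mu$ be a smooth volume form with $0<\mu<\omega_0^n$. There are $\delta_0>0$ and $\alpha\in(0,1)$ such that the following hold for every smooth real $(p,p)$ form $\Omega$ with $\sup_M|\Omega-\omega_0^p|<\delta_0$.

{\bf a)} System~\eqref{I2} has a solution, in the sense of currents, with $\omega$ a Hermitian metric of class $C^\alpha$ and $\gamma$ continuous.

{\bf b)} If $p\in\{1,n-2,n-1\}$, it has a solution with $\omega$ and $\gamma$ smooth.

\noindent
Moreover, if $2\leq p\leq n-3$, there are forms $\Omega$ arbitrarily close to $\omega_0^p$ in $C^\infty$ for which \eqref{I2} has no solution with $\omega$ smooth.
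\end{theorem}

Taking $\Omega=\omega_0^p$ in part a) solves the Calabi problem in every degree, in the H\"older class.

\begin{corollary}
\label{cor-p}
Let $\omega_0$ be a smooth $p$-pluriclosed metric on $M$, $1\leq p\leq n-1$. Every smooth volume form $\mu<\omega_0^n$ is the volume form of a H\"older continuous metric $\omega$ such that $\partial\bpartial\omega^p=0$ as a current and $\omega^p$ lies in the Aeppli class of $\omega_0^p$.
\end{corollary}

Some restriction on the size of $\mu$ is necessary. In a K\"ahler class we obtain the exact one, and Yau's metric appears as the extremal solution.

\begin{corollary}
\label{cor-K}
Let $\omega_0$ be K\"ahler, $\Omega=\omega_0^p$, and let $\mu$ be any smooth positive volume form. System~\eqref{I2} has a continuous solution if and only if $\int_M\mu\leq\int_M\omega_0^n$. In that case it has a H\"older continuous solution, and a smooth one if $p\in\{1,n-2,n-1\}$. When the two integrals are equal, $\omega$ is unique and is the K\"ahler metric in $[\omega_0]$ with volume form $\mu$.
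\end{corollary}

\begin{remark}
Fino, Grantcharov and Vezzoni~\cite{FGV} point out that a positive $\partial\bpartial$-closed $(n-2,n-2)$ form need not be a power. Theorem~\ref{thm-main} replaces a form close to a power by a power in the same class. It follows that the classes of astheno-K\"ahler metrics form an open cone in $H_A^{n-2,n-2}(M,\bfR)$. Positivity of $\Omega$ alone is not enough for this replacement; see Remark~\ref{rem-Hodge}.
\end{remark}

\begin{remark}
For $p=1$ and $p=n-1$, the solvability of \eqref{I1} for some $b$ is the content of \cite{TW10} and \cite{STW}, which give in addition a canonical solution. We do not use those results. For $p=1$, Conti and Marigliano~\cite{CM} construct measurable solutions of maximal volume by a variational method, when $M$ is also balanced. For $2\leq p\leq n-3$ we do not decide whether the metric in Corollary~\ref{cor-p} can be taken smooth. The forms $\Omega$ in the last assertion of Theorem~\ref{thm-main} need not be $\partial\bpartial$-closed.
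\end{remark}

Solutions of \eqref{I2} are in general not unique and satisfy no {\em a priori} H\"older estimate (Remark~\ref{rem-torus}). We therefore use convex integration in place of a flow or a continuity method. The iteration goes back to Nash~\cite{Nash} and Gromov~\cite{Gromov}, and we combine it with mollification as in Conti-De Lellis-Sz\'ekelyhidi~\cite{CDS}. Oscillating along the characteristic directions of a linear differential constraint is an idea of Tartar~\cite{Tartar}; for convex integration with a constraint on the determinant see M\"uller-\v{S}ver\'ak~\cite{MS}.

Three further points make the method work here. First, there is an explicit loop of metrics which lowers $\omega^n$ and leaves the mean of $\omega^p$ unchanged. Second, the same loop converts an error divisible by $\omega^{p-k-1}$ into one divisible by $\omega^{p-k}$. By induction every error becomes tangent to the set of powers. Third, for $p=n-2$ the system is underdetermined elliptic, by the Lefschetz isomorphism on a hyperplane. This lets us pass from H\"older solutions to smooth ones. We make the system determined by composing with an adjoint, a familiar device (compare \cite{FM}), and we remove the cokernel by Brouwer's fixed point theorem.

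Section~\ref{P} contains the local computations and the ellipticity. In Section~\ref{A} we construct approximate solutions, and in Section~\ref{H} we prove their convergence in $C^\alpha$. Smooth solutions are obtained in Section~\ref{S}. Section~\ref{O} treats the obstructions and proves Corollary~\ref{cor-K}.

\section{Plane waves in local coordinates and ellipticity}
\label{P}

Let $\xi\neq0$ be a $(1,0)$ covector at a point of $M$. Denote by $W_\xi$ the space of complex $(p,p)$ covectors whose restriction to the complex hyperplane $\ker\xi$ is zero. Choose a $(1,0)$ vector $X$ with $\xi(X)=1$. Every $\Psi\in W_\xi$ can be written as
\begin{equation}
\label{P1}
 \Psi=\xi\wedge P+\bar\xi\wedge Q, \qquad P=\iota_X\Psi,\quad Q=\iota_{\bar X}(\Psi-\xi\wedge P).
\end{equation}
Indeed, the difference of the two sides is annihilated by $\iota_X$ and $\iota_{\bar X}$ and vanishes on $\ker\xi$. If $\Psi$ is real, then $\Psi=\xi\wedge G+\ol{\xi\wedge G}$ with $G=\frac12(P+\bar Q)$. Thus the real elements of $W_\xi$ form the image of the symbol of $\cD$ at the real covector $\xi+\bar\xi$.

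\begin{lemma}
\label{lem-ell}
Let $p\in\{1,n-2,n-1\}$ and let $\omega$ be a positive $(1,1)$ covector. Every real $(p,p)$ covector is the sum of a real element of $W_\xi$ and a covector $\omega^{p-1}\wedge\eta$, where $\eta$ is real of type $(1,1)$ and $\tr_\omega\eta=0$.
\end{lemma}

\begin{proof}
On $\ker\xi$, which has dimension $n-1$, multiplication by $\omega^{p-1}$ maps the real $(1,1)$ covectors onto the real $(p,p)$ covectors. This is clear for $p=1$ and $p=n-1$, and for $p=n-2$ it is the Lefschetz isomorphism. So the given covector agrees on $\ker\xi$ with some $\omega^{p-1}\wedge\eta$. Adding a multiple of $\ii\,\xi\wedge\bar\xi$ to $\eta$ makes its trace zero and does not change its restriction.
\end{proof}

Now let $1\leq p\leq n-1$ be arbitrary. Let $U$ be a holomorphic chart and $w$ a nonzero linear function of the coordinates. Put
\[ \xi=dw, \qquad \phi=w+\bar w, \]
so that $\partial\phi=\xi$. Given a metric $\omega$, we complete $\xi$ to a constant coframe and apply the Gram-Schmidt process. This gives a coframe $\zeta_1=\xi/|\xi|_\omega,\zeta_2,\ldots,\zeta_n$, depending smoothly on the value of $\omega$, with
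\[ \omega=\epsilon+\omega_\perp, \qquad \epsilon=\ii\,\zeta_1\wedge\bar\zeta_1, \quad \omega_\perp=\ii\sum_{j\geq2}\zeta_j\wedge\bar\zeta_j. \]
For a real function $t\in C_c^\infty(U)$ with $t^2<1$ and for $\theta\in\bfR/2\pi\mathbb Z$, define
\begin{equation}
\label{P2}
 \omega_t(\theta)=(1-t^2)\,\epsilon+\ii\sum_{j\geq2}(\zeta_j+c_j\zeta_1)\wedge\ol{(\zeta_j+c_j\zeta_1)},
 \qquad c_j=\frac{t\,e^{\ii j\theta}}{\sqrt{n-p}}.
\end{equation}
This is a Hermitian metric. It equals $\omega$ where $t=0$, so we extend it to $M$ by $\omega$. The mean value in $\theta$ is denoted by $\langle\cdot\rangle$.

\begin{lemma}
\label{lem-loop}
The metric $\omega_t(\theta)$ agrees with $\omega$ on $\ker\xi$, and
\[ \omega_t(\theta)^n=(1-t^2)\,\omega^n, \qquad \langle\omega_t^p\rangle=\omega^p. \]
\end{lemma}

\begin{proof}
The first two assertions are read off from \eqref{P2}. For the third, put
\[ \nu=\sum_{j\geq2}\bar c_j\zeta_j, \qquad \eta=\ii\,(\zeta_1\wedge\bar\nu+\nu\wedge\bar\zeta_1). \]
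Since $\sum|c_j|^2=(n-1)t^2/(n-p)$, we have
\begin{equation}
\label{P3}
 \omega_t=\omega_\perp+\eta+\Big(1+\frac{p-1}{n-p}\,t^2\Big)\epsilon.
\end{equation}
Also $\epsilon^2=\epsilon\wedge\eta=\eta^3=0$ and $\eta^2=-2\,\epsilon\wedge\ii\,\nu\wedge\bar\nu$. Therefore
\[ \begin{aligned}
 \omega_t^p=\,&\omega_\perp^p+p\,\eta\wedge\omega_\perp^{p-1}
   +p\Big(1+\frac{p-1}{n-p}\,t^2\Big)\epsilon\wedge\omega_\perp^{p-1}\\
   &-p(p-1)\,\epsilon\wedge\ii\,\nu\wedge\bar\nu\wedge\omega_\perp^{p-2}.
\end{aligned} \]
We have $\langle\eta\rangle=0$ and $\langle\ii\,\nu\wedge\bar\nu\rangle=t^2\omega_\perp/(n-p)$. The terms in $t^2$ cancel in the mean, and what is left is $\omega_\perp^p+p\,\epsilon\wedge\omega_\perp^{p-1}=\omega^p$.
\end{proof}

The next identity is the one that raises the power of $\omega$ dividing an error term.

\begin{lemma}
\label{lem-transfer}
Let $1\leq k\leq p-1$ and let $\tau$ be a real $(k,k)$ form with compact support in $U$. Suppose that $t$ equals a constant $a>0$ on the support of $\tau$. Let $\iota_j$ denote contraction with the vector dual to $\zeta_j$, and put
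\[ \beta(\theta)=\zeta_1\wedge\sigma+\ol{\zeta_1\wedge\sigma}, \qquad
   \sigma=-\frac{\sqrt{n-p}}{2k(p-k)\,a}\sum_{j\geq2}e^{\ii j\theta}\iota_j\tau. \]
Then $\beta(\theta)$ is a real $(k,k)$ form which vanishes on $\ker\xi$, and
\[ \langle\omega_t^{p-k}\wedge\beta\rangle=\omega^{p-k-1}\wedge\epsilon\wedge\tau. \]
\end{lemma}

\begin{proof}
Since $\epsilon\wedge\beta=\eta^2\wedge\beta=0$, formula~\eqref{P3} gives
\[ \omega_t^{p-k}\wedge\beta=\omega_\perp^{p-k}\wedge\beta+(p-k)\,\omega_\perp^{p-k-1}\wedge\eta\wedge\beta. \]
The first term has mean zero. Next, $\eta\wedge\zeta_1=-\epsilon\wedge\nu$, so
\[ \langle\eta\wedge\zeta_1\wedge\sigma\rangle
   =\frac{1}{2k(p-k)}\,\epsilon\wedge\sum_{j\geq2}\zeta_j\wedge\iota_j\tau
   =\frac{\epsilon\wedge\tau}{2(p-k)}. \]
Here we used $\sum_{j\geq1}\zeta_j\wedge\iota_j\tau=k\tau$ and $\epsilon\wedge\zeta_1=0$. Add the complex conjugate and note that $\epsilon\wedge\omega_\perp^{p-k-1}=\epsilon\wedge\omega^{p-k-1}$.
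\end{proof}

We shall substitute $\theta=\lambda\phi$ with $\lambda$ large.

\begin{lemma}
\label{lem-osc}
Let $\Psi(\theta)=\sum_m\Psi_me^{\ii m\theta}$ be a trigonometric polynomial with values in the smooth real $(p,p)$ forms on $M$. Suppose that for $m\neq0$ the form $\Psi_m$ has compact support in $U$ and takes values in $W_\xi$. Then for $\lambda>0$,
\[ \Psi(\lambda\phi)=\langle\Psi\rangle+\cD\gamma+E, \]
where
\[ \gamma=\sum_{m\neq0}\frac{e^{\ii m\lambda\phi}}{\ii\,m\lambda}\,G_m, \qquad
   E=-2\operatorname{Re}\sum_{m\neq0}\frac{e^{\ii m\lambda\phi}}{\ii\,m\lambda}\,\partial G_m, \]
and $G_m$ is a $(p-1,p)$ form whose components are fixed real linear functions of those of $\Psi_m$ and $\Psi_{-m}$.
\end{lemma}

\begin{proof}
Apply \eqref{P1} to $\Psi_m$, with $X$ constant, and put $G_m=\frac12(P_m+\ol{Q_{-m}})$. As $\Psi$ is real,
\[ \Psi(\lambda\phi)-\Psi_0=2\operatorname{Re}\sum_{m\neq0}e^{\ii m\lambda\phi}\,\xi\wedge G_m. \]
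Since $\partial\phi=\xi$, the right hand side is $\cD\gamma+E$.
\end{proof}

Lemma~\ref{lem-osc} applies to $\Psi=\omega_t^p$ and to $\Psi=\omega_t^p+\omega_t^{p-k}\wedge\beta$. In both cases the restriction of $\Psi$ to $\ker\xi$ is independent of $\theta$, and the degree in $\theta$ is bounded in terms of $n$.

\section{Estimates for approximate solutions}
\label{A}

Fix holomorphic charts $U_1,\ldots,U_N$, whose coordinates extend past their closures, and functions $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i^2=1$. Norms and covariant derivatives are those of $\omega_0$ and its Chern connection, and $\|\cdot\|_m$ is the $C^m$ norm.

For a smooth tensor $T$ and numbers $R\geq1$, $a>0$ we write
\[ T=O_R(a) \quad\text{if}\quad \|\nabla^mT\|_0\leq C_m\,a\,R^m\ \text{ for all } m\geq0. \]
A metric $\omega$ is {\em $R$-controlled} if $\omega=O_R(1)$ and $\omega\geq C^{-1}\omega_0$. The constants in a conclusion, and the meaning of ``small'', may depend on $M$, $\omega_0$, $\mu$, the fixed charts and cutoff functions, and the constants in the hypotheses. They never depend on the parameters $a$, $\delta$, $R$, $\lambda$, or otherwise on the tensors involved.

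We use the following rules. The product of $O_R(a)$ and $O_R(a')$ is $O_R(aa')$, and $\nabla O_R(a)=O_R(aR)$. A fixed smooth function of tensors which are $O_R(1)$, and which stay in a fixed compact subset of its domain, is $O_R(1)$. A bound remains true when $R$ is increased. Finally $e^{\ii m\lambda\phi}=O_\lambda(1)$ for bounded $m$ and $\lambda\geq1$. In particular, if the coefficients $\Psi_m$ in Lemma~\ref{lem-osc} are $O_R(1)$ and $\lambda\geq R$, then
\begin{equation}
\label{A1}
 E=O_\lambda(R/\lambda), \qquad \|\gamma\|_0\leq C/\lambda.
\end{equation}

We first lower the volume form.

\begin{proposition}
\label{prop-lower}
Let $\omega$ be a smooth Hermitian metric and $h$ a smooth function with $0<h\leq h_0$. There is a smooth metric $\tilde\omega$ with
\[ \tilde\omega^n=e^{-h}\omega^n, \qquad \tilde\omega^p\sim\omega^p+E, \qquad K_0^{-1}\omega\leq\tilde\omega\leq K_0\,\omega, \]
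where $K_0$ depends only on $n$, $N$, $h_0$, and $\|E\|_0$ is as small as we please.

If $\omega$ is $R$-controlled, $\sqrt h=O_R(a)$ with $a\leq1$, and $0<\delta<1$, we can arrange that
\[ \tilde\omega=\omega+O_{\tilde R}(a), \qquad E=O_{\tilde R}(\delta^2), \qquad \tilde R=R\delta^{-2N}. \]
\end{proposition}

\begin{proof}
The function $g(u)=\big((1-e^{-u})/u\big)^{1/2}$ is smooth on $[0,\infty)$. Put $t_i=\chi_i\sqrt h\,g(\chi_i^2h)$, so that $t_i\in C_c^\infty(U_i)$ and $1-t_i^2=e^{-\chi_i^2h}$. Starting from $\omega^{(0)}=\omega$, define
\[ \omega^{(i)}=(\omega^{(i-1)})_{t_i}(\lambda_i\phi_i), \quad 1\leq i\leq N, \qquad \tilde\omega=\omega^{(N)}. \]
Here we use \eqref{P2} with $w$ the first coordinate of $U_i$.

By Lemma~\ref{lem-loop}, $\tilde\omega^n=e^{-h}\omega^n$. In a unitary coframe of $\omega^{(i-1)}$, the matrix of $\omega^{(i)}$ has entries bounded in terms of $n$ and determinant at least $e^{-h_0}$. This gives $K_0$. By Lemmas~\ref{lem-loop} and~\ref{lem-osc}, $(\omega^{(i)})^p\sim(\omega^{(i-1)})^p+E_i$, and $\|E_i\|_0\to0$ as $\lambda_i\to\infty$ with $\omega^{(i-1)}$ fixed. Choosing $\lambda_1,\ldots,\lambda_N$ in turn proves the first part.

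For the second part note that $t_i=O_R(a)$, and take $\lambda_i=R\delta^{-2i}$, $0\leq i\leq N$. If $\omega^{(i-1)}$ is $\lambda_{i-1}$-controlled, then $\omega^{(i)}=\omega^{(i-1)}+O_{\lambda_i}(a)$ by \eqref{P3}, so $\omega^{(i)}$ is $\lambda_i$-controlled. By \eqref{A1}, $E_i=O_{\lambda_i}(\delta^2)$.
\end{proof}

The main step is to absorb a small error into the power of a nearby metric.

\begin{proposition}
\label{prop-absorb}
Let $1\leq k\leq p$ and $\kappa_k=4^{1-k}$. There is a number $L_k\geq0$, depending only on $k$, $n$ and $N$, with the following property. Let $\omega$ be $R$-controlled and let $\tau=O_R(\delta)$ be a real $(k,k)$ form, with $\delta$ small. Then there is a smooth metric $\tilde\omega$ such that, for $\tilde R=R\delta^{-L_k}$,
\begin{equation}
\label{A2}
 \tilde\omega=\omega+O_{\tilde R}(\delta^{\kappa_k}), \qquad
 \tilde\omega^p\sim\omega^p+\omega^{p-k}\wedge\tau+O_{\tilde R}(\delta^{1+\kappa_k}).
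\end{equation}
\end{proposition}

\begin{proof}
For $k=1$ take $\tilde\omega=\omega+\tau/p$ and $L_1=0$. Assume that the assertion holds for some $k\leq p-1$, and put $\kappa=\kappa_{k+1}=\kappa_k/4\leq1/4$. Let $\tau=O_R(\delta)$ be a real $(k+1,k+1)$ form.

Suppose first that
\begin{equation}
\label{A3}
 \tau=\ii\,\xi\wedge\bar\xi\wedge\tau',
\end{equation}
where $\xi=dw$ in a chart $U_i$ and $\tau'=O_R(\delta)$ is a real $(k,k)$ form supported in $\operatorname{supp}\chi_i$. Then $\tau=\epsilon\wedge|\xi|^2_\omega\tau'$. Fix $\rho_i\in C_c^\infty(U_i)$ with $0\leq\rho_i\leq1$ and $\rho_i=1$ on $\operatorname{supp}\chi_i$. Set
\[ a=\delta^\kappa, \qquad t=a\rho_i, \qquad \lambda=R\delta^{-2}. \]
Let $\beta$ be given by Lemma~\ref{lem-transfer} for the form $|\xi|_\omega^2\tau'$, and put $\omega'=\omega_t(\lambda\phi)$, $\beta'=\beta(\lambda\phi)$. Then
\[ \omega'=\omega+O_\lambda(\delta^\kappa), \qquad \beta'=O_\lambda(\delta^{1-\kappa}). \]
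By Lemmas~\ref{lem-loop}--\ref{lem-osc} and \eqref{A1},
\begin{equation}
\label{A4}
 (\omega')^p+(\omega')^{p-k}\wedge\beta'\sim\omega^p+\omega^{p-k-1}\wedge\tau+O_\lambda(\delta^2).
\end{equation}
The form $\beta'$ has type $(k,k)$. We apply the induction hypothesis to $\omega'$ and $\beta'$, with $\lambda$ and $\delta^{1-\kappa}$ in place of $R$ and $\delta$. With $R'=R\delta^{-2-L_k}$ it gives a metric $\tilde\omega$ such that
\[ \begin{aligned}
 \tilde\omega&=\omega'+O_{R'}\big(\delta^{4\kappa(1-\kappa)}\big),\\
 \tilde\omega^p&\sim(\omega')^p+(\omega')^{p-k}\wedge\beta'+O_{R'}\big(\delta^{(1-\kappa)(1+4\kappa)}\big).
\end{aligned} \]
Since $\kappa\leq1/4$, we have $4\kappa(1-\kappa)\geq\kappa$ and $(1-\kappa)(1+4\kappa)\geq1+\kappa$. Together with \eqref{A4} this proves \eqref{A2} for $k+1$, with $\tilde R=R'$, for forms of type~\eqref{A3}.

In each chart, the $n^2$ forms $\ii\,dw\wedge d\bar w$ with
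\[ w=z_j,\qquad w=z_j+z_l,\qquad w=z_j+\ii\,z_l \qquad (j<l) \]
are a basis of the real $(1,1)$ forms. Using the partition of unity $\chi_i^2$, we can therefore write a general $\tau$ as a sum $\tau_1+\cdots+\tau_J$ of $J=n^2N$ forms of type~\eqref{A3}. The decomposition is given by fixed linear bundle maps. Apply the special case to $\tau_1,\ldots,\tau_J$ in turn, each time with the metric just constructed. With $L_{k+1}=J(2+L_k)$ and $\tilde R=R\delta^{-L_{k+1}}$, we obtain metrics $\omega^{(0)}=\omega,\ldots,\omega^{(J)}$ such that $\omega^{(r)}=\omega+O_{\tilde R}(\delta^\kappa)$ and
\[ \begin{aligned}
 (\omega^{(r)})^p&\sim(\omega^{(r-1)})^p+(\omega^{(r-1)})^{p-k-1}\wedge\tau_r+O_{\tilde R}(\delta^{1+\kappa})\\
  &=(\omega^{(r-1)})^p+\omega^{p-k-1}\wedge\tau_r+O_{\tilde R}(\delta^{1+\kappa}).
\end{aligned} \]
Summing over $r$ completes the induction.
\end{proof}

\begin{remark}
\label{rem-cont}
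We record two features of Proposition~\ref{prop-absorb} and of the second part of Proposition~\ref{prop-lower}. All frequencies depend only on $\delta$ and $R$. Hence, for fixed $\delta$ and $R$, the new metric and the error term depend continuously on the data in the $C^\infty$ topology. Also, each relation $\sim$ comes from a bounded number of applications of Lemma~\ref{lem-osc} with $\lambda\geq R$. By \eqref{A1} its potential $\gamma$ satisfies $\|\gamma\|_0\leq C/R$.
\end{remark}

\section{$C^\alpha$ estimates and existence of weak solutions}
\label{H}

From now on $\kappa=4^{1-p}$ and $q=1+\kappa/2$. Let $\cP(\delta,R)$ be the set of pairs $(\omega,E)$, consisting of a smooth Hermitian metric and a smooth real $(p,p)$ form, such that
\[ \omega^n=(1+\delta^{\kappa/2})\,\mu, \qquad \|E\|_0\leq\delta, \qquad \|\omega\|_1+\|E\|_1\leq R. \]
The excess volume $\delta^{\kappa/2}$ pays for the absorption of $E$.

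\begin{proposition}
\label{prop-stage}
There is $L\geq1$, and for every $K\geq1$ there are $\delta_*,C>0$, with the following property. Let $0<\delta\leq\delta_*$ and $R\geq1$. To every $(\omega,E)\in\cP(\delta,R)$ with $K^{-1}\omega_0\leq\omega\leq K\omega_0$ one can assign a pair $(\tilde\omega,\tilde E)\in\cP(\delta^q,R\delta^{-L})$ such that
\[ \|\tilde\omega-\omega\|_0\leq C\delta^{\kappa/4}, \qquad
   \tilde\omega^p+\tilde E=\omega^p+E+\cD\gamma, \qquad \|\gamma\|_0\leq C/R, \]
with $\gamma$ smooth. For fixed $\delta$ and $R$ the assignment is continuous in the $C^1$ topology.
\end{proposition}

\begin{proof}
Convolution in the charts, after multiplying by $\chi_i^2$, defines linear smoothing operators $S_\ell$ for small $\ell>0$. They preserve type and reality, and
\[ \begin{gathered}
 \|S_\ell T-T\|_0\leq C\ell\|T\|_1, \qquad \|S_\ell T\|_1\leq C\|T\|_1,\\
 \|\nabla^mS_\ell T\|_0\leq C_m\ell^{-m}\|T\|_0.
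\end{gathered} \]
Put $R'=R\delta^{-2}$, $\hat\omega=S_{1/R'}\omega$ and $\hat E=S_{1/R'}E$. Then $\|\hat\omega-\omega\|_0\leq C\delta^2$. Thus $\hat\omega$ is $R'$-controlled for small $\delta$, and $\hat E=O_{R'}(\delta)$. The form
\[ E_0=\omega^p+E-\hat\omega^p-\hat E \]
satisfies $\|E_0\|_0\leq C\delta^2$ and $\|E_0\|_1\leq CR$.

Apply Proposition~\ref{prop-absorb} with $k=p$ and $\tau=\hat E$. With $R''=R'\delta^{-L_p}$ it gives an $R''$-controlled metric $\omega'$ such that
\[ \|\omega'-\omega\|_0\leq C\delta^\kappa, \qquad (\omega')^p\sim\hat\omega^p+\hat E+E', \qquad E'=O_{R''}(\delta^{1+\kappa}). \]

Let $s=\delta^{\kappa/2}$, and define $h$ by $(\omega')^n=e^h(1+s^q)\mu$. Since
\[ \big|(\omega')^n/\mu-1-s\big|\leq Cs^2 \]
and $q>1$, we have $s/2\leq h\leq2s$ for small $\delta$. Moreover $h=O_{R''}(1)$. Hence $h/s=O_{R''/s}(1)$, and this function takes values in $[1/2,2]$. It follows that $\sqrt h=O_{R''/s}(\sqrt s)$. Proposition~\ref{prop-lower} now gives a metric $\tilde\omega$ with $\tilde\omega^n=(1+s^q)\mu$ and
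\[ \tilde\omega=\omega'+O_{\tilde R}(\sqrt s), \qquad \tilde\omega^p\sim(\omega')^p+E'', \qquad E''=O_{\tilde R}(\delta^2), \]
where $\tilde R=R''s^{-1}\delta^{-2N}$.

Set $\tilde E=E_0-E'-E''$. Then $\tilde\omega^p+\tilde E\sim\omega^p+E$. For small $\delta$,
\[ \|\tilde E\|_0\leq C\delta^{1+\kappa}\leq\delta^q, \qquad \|\tilde\omega\|_1+\|\tilde E\|_1\leq C\tilde R\leq R\delta^{-L}, \]
with $L=L_p+2N+4$. As $s^q=(\delta^q)^{\kappa/2}$, the pair lies in $\cP(\delta^q,R\delta^{-L})$. The bound on $\gamma$ follows from Remark~\ref{rem-cont}. So does the continuity, because $S_{1/R'}$ is continuous from $C^1$ to $C^\infty$ and $E_0$ depends continuously on $(\omega,E)$ in $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} a)]
Let $K_0$ be the constant of Proposition~\ref{prop-lower} for $h_0=\max_M\log(\omega_0^n/\mu)$. Apply Proposition~\ref{prop-stage} with $K=2K_0$. For $\delta_1\in(0,\delta_*]$ put $\delta_{j+1}=\delta_j^q$. We fix $\delta_1$ so small that $(1+\delta_1^{\kappa/2})\mu<\omega_0^n$ and
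\begin{equation}
\label{H1}
 C\sum_{j\geq1}\delta_j^{\kappa/4}\leq\frac1{2K_0},
\end{equation}
where $C$ is the constant in that proposition. Set $\delta_0=\delta_1/2$.

By the first part of Proposition~\ref{prop-lower}, there is a smooth metric $\omega_1$ with
\[ \omega_1^n=(1+\delta_1^{\kappa/2})\mu, \qquad K_0^{-1}\omega_0\leq\omega_1\leq K_0\omega_0, \qquad \omega_1^p\sim\omega_0^p+E, \]
and $\|E\|_0<\delta_0$. It matters here that $K_0$ was chosen before $\delta_1$. If $\|\Omega-\omega_0^p\|_0<\delta_0$, then $E_1=\Omega-\omega_0^p-E$ satisfies
\[ \|E_1\|_0<\delta_1, \qquad \omega_1^p+E_1\sim\Omega. \]
Let $R_1=1+\|\omega_1\|_1+\|E_1\|_1$ and $R_{j+1}=R_j\delta_j^{-L}$.

For use in the next section we carry along a parameter. Let $y$ be a smooth real $(p,p)$ form with $\|y\|_1\leq r_0$, where $r_0=\min\{1,\delta_1-\|E_1\|_0\}$. Then $(\omega_1,E_1+y)\in\cP(\delta_1,R_1)$. Starting from this pair, Proposition~\ref{prop-stage} produces
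\begin{equation}
\label{H2}
 (\omega_j(y),E_j(y))\in\cP(\delta_j,R_j), \qquad \omega_j(y)^p+E_j(y)\sim\Omega+y,
\end{equation}
for all $j\geq1$. Indeed, by \eqref{H1} all the metrics stay between $K^{-1}\omega_0$ and $K\omega_0$. For each $j$ the pair is a continuous function of $y$ in the $C^1$ topology.

Since $\delta_j=\delta_1^{q^{j-1}}$ and $q-1=\kappa/2$, we have $R_j\leq R_1\delta_j^{-2L/\kappa}$. Interpolation between $C^0$ and $C^1$ gives
\[ \begin{aligned}
 \|\omega_{j+1}(y)-\omega_j(y)\|_{C^\alpha}&\leq CR_1^\alpha\,\delta_j^{(1-\alpha)\kappa/4-2qL\alpha/\kappa},\\
 \|E_j(y)\|_{C^\alpha}&\leq CR_1^\alpha\,\delta_j^{1-\alpha-2L\alpha/\kappa}.
\end{aligned} \]
Fix $\alpha>0$ so small that both exponents are positive. Then, uniformly in $y$,
\begin{equation}
\label{H3}
 \omega_j(y)\to\omega_\infty(y), \qquad E_j(y)\to0 \qquad\text{in } C^\alpha.
\end{equation}
The limit is a Hermitian metric with $\omega_\infty(y)^n=\mu$, and $y\mapsto\omega_\infty(y)$ is continuous from $C^1$ to $C^\alpha$.

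Finally $\sum R_j^{-1}<\infty$, so the potentials of the successive steps form a uniformly convergent series. Thus $\omega_\infty(0)^p=\Omega+\cD\gamma$ as currents, with $\gamma$ continuous.
\end{proof}

Corollary~\ref{cor-p} follows, since $\partial\bpartial\,\cD\gamma=0$.

\section{Schauder theory and existence of smooth solutions}
\label{S}

In this section $p\in\{1,n-2,n-1\}$, and we keep the notation of the preceding proof. We do not claim that $\omega_\infty(y)$ is smooth. Instead we correct one of the smooth metrics $\omega_j(y)$ to an exact solution, for suitable $j$ and $y$.

Let $c^{m,\alpha}$ be the closure of the smooth sections of a bundle in the $C^{m,\alpha}$ norm, and write $c^\alpha=c^{0,\alpha}$. By \eqref{H3}, $\omega_\infty(y)\in c^\alpha$. We use two standard facts on second order elliptic systems on a compact manifold; see \cite{DN} and \cite[Chapter 6]{Morrey}. First, if $\cL$ is linear and elliptic with $C^\alpha$ coefficients, then
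\begin{equation}
\label{S1}
 \|u\|_{C^{2,\alpha}}\leq C(\|\cL u\|_{C^\alpha}+\|u\|_0)
\end{equation}
for all $u\in C^{2,\alpha}$. Second, if a nonlinear system with smooth data is elliptic at a $C^{2,\alpha}$ solution, then that solution is smooth.

For a positive $(1,1)$ form $\eta$ define
\[ \Phi(\eta)=\big((\mu/\eta^n)^{1/n}\eta\big)^p. \]
This is the $p$-th power of the metric conformal to $\eta$ whose volume form is $\mu$. The map $\Phi$ is smooth on the open set of positive forms in $c^\alpha$. Its differential at $\omega_*=\omega_\infty(0)$ is the bundle map
\[ A\eta=p\,\omega_*^{p-1}\wedge\Big(\eta-\frac{\tr_{\omega_*}\eta}{n}\,\omega_*\Big), \]
which has coefficients in $c^\alpha$. All bundles are regarded as real bundles, adjoints are taken with respect to $\omega_0$, and $\Delta=\nabla^*\nabla$ acts on real $(p,p)$ forms.

\begin{lemma}
\label{lem-Fred}
There is a smooth bundle map $B$, from real $(p,p)$ forms to real $(1,1)$ forms, such that
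\[ \cL u=AB\Delta u+\cD\cD^*u \]
is strongly elliptic. The operator $\cL:c^{2,\alpha}\to c^\alpha$ is Fredholm.
\end{lemma}

\begin{proof}
Let $\sigma(v)$ be the symbol of $\cD$ at a real unit covector $v$. With the sign for which $\Delta$ has positive symbol, the symbol of $\cL$ at $v$ is $AB+\sigma(v)\sigma(v)^*$. By Lemma~\ref{lem-ell} the images of $A$ and $\sigma(v)$ together span the fiber. So $AA^*+\sigma(v)\sigma(v)^*$ is positive definite, uniformly in $v$ by compactness. Any smooth $B$ sufficiently close to $A^*$ in $C^0$ gives strong ellipticity.

The operators $(1-t)\cL+t(\Delta+1)$, $0\leq t\leq1$, are all strongly elliptic. By \eqref{S1} each has finite dimensional kernel and closed range. The index of such operators is locally constant~\cite[Chapter IV]{Kato}, and $\Delta+1:c^{2,\alpha}\to c^\alpha$ is invertible. Hence $\cL$ is Fredholm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} b)]
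Let $Z\subset c^{2,\alpha}$ be a closed complement of $\ker\cL$. Smooth forms are dense in $c^\alpha$, so the range of $\cL$ has a finite dimensional complement $F$ consisting of smooth real $(p,p)$ forms. Consider the equation
\begin{equation}
\label{S2}
 \Phi(\eta+B\Delta u)+\cD\cD^*u=\Psi+f
\end{equation}
for $(u,f)\in Z\times F$, with parameters $(\eta,\Psi)\in c^\alpha\times c^\alpha$. At $(\eta,\Psi)=(\omega_*,\omega_*^p)$ it has the solution $(0,0)$. The linearization there is $(u,f)\mapsto\cL u-f$, which is an isomorphism onto $c^\alpha$.

By the implicit function theorem there is an open neighborhood $\cU$ of $(\omega_*,\omega_*^p)$ on which \eqref{S2} has a unique small solution $u(\eta,\Psi)$, $f(\eta,\Psi)$, depending continuously on $(\eta,\Psi)$. After shrinking $\cU$ we may assume that $\eta+B\Delta u>0$ and that \eqref{S2} is strongly elliptic at each of these solutions. This has two consequences for $(\eta,\Psi)\in\cU$.

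(i) If $\eta$ and $\Psi$ are smooth, then so is $u$, because $B$ and $f$ are smooth. The metric $\omega$ conformal to $\eta+B\Delta u$ with $\omega^n=\mu$ is then smooth, and $\omega^p\sim\Psi+f(\eta,\Psi)$.

(ii) If $\eta^n=\mu$ and $\Psi=\eta^p$, then $f(\eta,\Psi)=0$, by uniqueness.

It remains to remove $f$. Let $Y=\{y\in F:\|y\|_1\leq r\}$, where $0<r\leq r_0$ is so small that the compact set
\[ \Sigma=\{(\omega_\infty(y),\omega_\infty(y)^p):y\in Y\} \]
lies in $\cU$. By (ii), $f$ vanishes on $\Sigma$. By \eqref{H3}, for large $j$ the map
\[ f_j(y)=f\big(\omega_j(y),\,\omega_j(y)^p+E_j(y)\big) \]
is defined and continuous on $Y$, and $f_j\to0$ uniformly on $Y$. Fix $j$ so large that $-f_j$ maps $Y$ into itself. The set $Y$ is compact and convex, so Brouwer's theorem gives $y\in Y$ with $y+f_j(y)=0$.

The forms $\omega_j(y)$ and $E_j(y)$ are smooth. By (i) and \eqref{H2} we obtain a smooth metric $\omega$ with $\omega^n=\mu$ and
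\[ \omega^p\sim\omega_j(y)^p+E_j(y)+f_j(y)\sim\Omega+y+f_j(y)=\Omega. \qedhere \]
\end{proof}

Taking $p=n-2$ and $\Omega=\omega_0^{n-2}$ gives Theorem~\ref{thm-A}. Every representative of $c_1^{BC}(M)$ has the form $\Ric(\omega_0)-\ii\partial\bpartial\psi$, so Corollary~\ref{cor-Ric} follows.

\section{Obstructions and the K\"ahler case}
\label{O}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm-main}]
Let $2\leq p\leq n-3$. Then $n\geq5$ and $\binom{n-1}{p}\geq\binom{n-1}{2}>n$. A solution of \eqref{I2} satisfies $\partial\bpartial\omega^p=\partial\bpartial\Omega$.

Fix coordinates centered at a point. For a real $(p,p)$ form $\Omega$, let $T_m(\Omega)$ be the $m$-jet at the origin of the coefficients of $dz_1\wedge d\bar z_1\wedge dz_I\wedge d\bar z_J$ in $\ii\partial\bpartial\Omega$, where $I,J\subset\{2,\ldots,n\}$. Up to a constant factor these coefficients form a Hermitian matrix. So $T_m$ takes values in a real vector space $V_m$ of dimension $\binom{n-1}{p}^2\binom{2n+m}{2n}$. The map $T_m$ is onto. Indeed, if $\Omega$ contains neither $dz_1$ nor $d\bar z_1$, the coefficients are $\ii\,\partial_1\partial_{\bar1}\Omega_{I\bar J}$, and $\partial_1\partial_{\bar1}$ is surjective on real polynomials.

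On the other hand, $T_m(\omega^p)$ is a polynomial function of the $(m+2)$-jet of $\omega$. These jets lie in a space of dimension $n^2\binom{2n+m+2}{2n}$, which is less than $\dim V_m$ for large $m$. Hence the values $T_m(\omega^p)$ form a set of measure zero in $V_m$. Choose a finite dimensional space of smooth forms which $T_m$ maps isomorphically onto $V_m$. For almost every $y$ in that space, no smooth $\omega$ satisfies $T_m(\omega^p)=T_m(\omega_0^p+y)$. We take $\Omega=\omega_0^p+y$ with $y$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-K}]
Put $c=\int_M\mu\big/\int_M\omega_0^n$. By Yau's theorem~\cite{Yau78} there is a K\"ahler metric $\omega_Y\in[\omega_0]$ with $c\,\omega_Y^n=\mu$, and $\omega_Y^p\sim\omega_0^p$. If $c=1$, it solves \eqref{I2}. If $c<1$, apply Theorem~\ref{thm-main} with $\omega_Y$ in place of $\omega_0$.

Conversely, let $\omega$ be a continuous solution, with eigenvalues $\lambda_1,\ldots,\lambda_n$ relative to $\omega_Y$. Their product is $c$. Since $\omega_Y$ is closed, the inequality of arithmetic and geometric means gives
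\[ \int_M\omega_Y^n=\int_M\omega^p\wedge\omega_Y^{n-p}
   =\binom np^{-1}\int_M\sum_{|I|=p}\prod_{i\in I}\lambda_i\;\omega_Y^n\geq c^{p/n}\int_M\omega_Y^n. \]
So $c\leq1$. If $c=1$, all the products $\prod_{i\in I}\lambda_i$ are equal. As $1\leq p\leq n-1$, this forces $\lambda_i=1$ for all $i$, that is, $\omega=\omega_Y$.
\end{proof}

We close with two examples on the torus $M=\bfC^n/(\mathbb Z+\ii\,\mathbb Z)^n$. Let $\omega_0=\sum\epsilon_j$, where $\epsilon_j=\ii\,dz_j\wedge d\bar z_j$.

\begin{remark}
\label{rem-torus}
In \eqref{P2} take $\omega=\omega_0$, $w=z_1$ and a constant $t\in(0,1)$. For $\lambda\in\pi\mathbb N$ the metric $(\omega_0)_t(\lambda\phi)$ is defined on $M$. The error in Lemma~\ref{lem-osc} vanishes, since the $G_m$ are constant. These metrics therefore solve \eqref{I2} with $\Omega=\omega_0^p$ and $\mu=(1-t^2)\omega_0^n$. They are unbounded in every H\"older norm as $\lambda\to\infty$.
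\end{remark}

\begin{remark}
\label{rem-Hodge}
Let $n\geq4$, let $t>0$ be small, and put
\[ \Omega=(\epsilon_1\wedge\epsilon_2+\epsilon_3\wedge\epsilon_4)\wedge\epsilon_5\wedge\cdots\wedge\epsilon_n+t\,\omega_0^{n-2}. \]
This form is closed and all its eigenvalues are positive, but no smooth metric satisfies $\omega^{n-2}\sim\Omega$. The reason is the usual argument for the Hodge index theorem. The quadratic form $\int_M\eta^2\wedge\Omega$ is positive definite on the span of $\epsilon_1+\epsilon_2$ and $\epsilon_3+\epsilon_4$. Suppose that $\omega$ exists. The range of the operator $u\mapsto\ii\partial\bpartial u\wedge\omega^{n-1}$ has codimension one. So there are $\eta\neq0$ in this span and a function $u$ such that $\eta_u=\eta+\ii\partial\bpartial u$ is primitive for $\omega$. Then
\[ \int_M\eta^2\wedge\Omega=\int_M\eta_u^2\wedge\omega^{n-2}\leq0, \]
which is a contradiction.
\end{remark}

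\begin{thebibliography}{99}

\bibitem{Cherrier}
P. Cherrier, {\em \'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. {\bf 111} (1987), 343--385.

\bibitem{CR}
I. Chiose and R. R\u{a}sdeaconu, {\em Remarks on astheno-K\"ahler manifolds, Bott-Chern and Aeppli cohomology groups}, arXiv:2210.14126.

\bibitem{CM}
D. Conti and L. Marigliano, {\em Pluriclosed and balanced metrics on compact complex manifolds}, arXiv:2612.39756.

\bibitem{CDS}
S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., {\em $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, Nonlinear Partial Differential Equations, Abel Symp. 7, Springer, 2012, 83--116.

\bibitem{DN}
A. Douglis and L. Nirenberg, {\em Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. {\bf 8} (1955), 503--538.

\bibitem{FGV}
A. Fino, G. Grantcharov and L. Vezzoni, {\em Astheno-K\"ahler and balanced structures on fibrations}, Int. Math. Res. Not. (2019), 7093--7117.

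\bibitem{FT}
A. Fino and A. Tomassini, {\em On astheno-K\"ahler metrics}, J. London Math. Soc. {\bf 83} (2011), 290--308.

\bibitem{FM}
A. Fischer and J. Marsden, {\em Deformations of the scalar curvature}, Duke Math. J. {\bf 42} (1975), 519--547.

\bibitem{FWW}
J. Fu, Z. Wang and D. Wu, {\em Form-type Calabi-Yau equations}, Math. Res. Lett. {\bf 17} (2010), 887--903.

\bibitem{Gauduchon}
P. Gauduchon, {\em La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. {\bf 267} (1984), 495--518.

\bibitem{George}
M. George, {\em Complex Monge-Amp\`ere equation for positive $(p,p)$-forms on compact K\"ahler manifolds}, arXiv:2411.06497.

\bibitem{GG}
M. George and B. Guan, {\em Fully nonlinear parabolic equations of real forms on Hermitian manifolds}, arXiv:2411.10946.

\bibitem{Gromov}
M. Gromov, {\em Partial Differential Relations}, Springer, 1986.

\bibitem{GL}
B. Guan and Q. Li, {\em Complex Monge-Amp\`ere equations and totally real submanifolds}, Adv. Math. {\bf 225} (2010), 1185--1223.

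\bibitem{JY}
J. Jost and S.-T. Yau, {\em A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry}, Acta Math. {\bf 170} (1993), 221--254.

\bibitem{Kato}
T. Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LU}
A. Latorre and L. Ugarte, {\em On astheno-K\"ahler nilmanifolds with balanced metrics}, arXiv:2606.28545.

\bibitem{Matsuo}
K. Matsuo, {\em Astheno-K\"ahler structures on Calabi-Eckmann manifolds}, Colloq. Math. {\bf 115} (2009), 33--39.

\bibitem{Michelsohn}
M. L. Michelsohn, {\em On the existence of special metrics in complex geometry}, Acta Math. {\bf 149} (1982), 261--295.

\bibitem{Morrey}
C. B. Morrey Jr., {\em Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{MS}
S. M\"uller and V. \v{S}ver\'ak, {\em Convex integration with constraints and applications to phase transitions and partial differential equations}, J. Eur. Math. Soc. {\bf 1} (1999), 393--422.

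\bibitem{Nash}
J. Nash, {\em $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954), 383--396.

\bibitem{Popovici}
D. Popovici, {\em Aeppli cohomology classes associated with Gauduchon metrics on compact complex manifolds}, Bull. Soc. Math. France {\bf 143} (2015), 763--800.

\bibitem{STW}
G. Sz\'ekelyhidi, V. Tosatti and B. Weinkove, {\em Gauduchon metrics with prescribed volume form}, Acta Math. {\bf 219} (2017), 181--211.

\bibitem{Tartar}
L. Tartar, {\em Compensated compactness and applications to partial differential equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\bibitem{TW10}
V. Tosatti and B. Weinkove, {\em The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. {\bf 23} (2010), 1187--1195.

\bibitem{TW17}
V. Tosatti and B. Weinkove, {\em The Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. {\bf 30} (2017), 311--346.

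\bibitem{TW19}
V. Tosatti and B. Weinkove, {\em Hermitian metrics, $(n-1,n-1)$ forms and Monge-Amp\`ere equations}, J. Reine Angew. Math. {\bf 755} (2019), 67--101.

\bibitem{Yau78}
S.-T. Yau, {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}

\end{document}
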